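# Scattering without repulsivity for the two-dimensional defocusing NLS with an inhomogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_tu+\Delta u=a(x)|u|^pu$ on $\mathbb R^2$ with $p>0$ and $a\ge0$. Baker proved large-data scattering in $H^1$ for a class of Lipschitz coefficients satisfying the repulsivity condition $x\cdot\nabla a\le0$. We prove that all $H^1$ solutions scatter for a Baire-generic nonnegative coefficient, with no geometric assumption. We also prove scattering for explicit non-repulsive coefficients, including any finite number of separated bumps. Finally, we extend Baker's theorem itself: we remove all smoothness assumptions, weaken repulsivity to $x\cdot\nabla a\le pa$, and for $p<2$ lower the decay requirement to the mass-critical space $L^{2/(2-p)}$.

## 1. Introduction

Let $p>0$ and $f(z)=|z|^pz$. We consider
$$
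i\partial_tu+\Delta u=a(x)f(u),\qquad u(0)\in H^1(\mathbb R^2),\qquad a\ge 0. \tag{1.1}
$$
A global solution *scatters* if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$ and as $t\to-\infty$.

### Known results

For $a\equiv1$, all solutions scatter when $p>2$ (Nakanishi [Na]) and when $p=2$ (Dodson [D]). For general coefficients in two dimensions, the best result we know is due to Baker [B], who built on the one-dimensional work of Baker and Murphy [BM]. It gives scattering of all solutions under the following hypotheses:

- $x\cdot\nabla a\le0$;
- $a,\nabla a\in L^\infty$, and $\theta\mapsto\lim_{r\to\infty}a(r\theta)$ is continuous on $\mathbb S^1$;
- $a,\nabla a\in L^1$ if $p\le2$.

Results in higher dimensions, and for weights such as $|x|^{-b}$, also rely on repulsivity; see [W, AGT] and the discussion in [LS].

Without repulsivity, Lafontaine and Shakarov [LS] obtain scattering for a related three-dimensional model by adding damping on the non-repulsive region. Harrop-Griffiths, Killip and Vişan [HKV] treat the one-dimensional cubic equation when the coefficient is sufficiently concentrated, depending on the data. For *linear* potentials, Lafontaine [L] treats two repulsive bumps, and Forcella and Visciglia [FV] treat repulsivity in one direction. Related questions on localized solutions of defocusing equations are listed as open in [S].

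### New results

Set
$$
\rho_*=\frac2{2-p}\quad(p<2),\qquad \rho_*=\infty\quad(p\ge2).
$$
Let $\mathcal A$ be the set of functions $a\ge0$ that belong to $L^\rho+L^{\rho_*}$ for some $1<\rho<\rho_*$. For $p\le 2$ the space $L^{\rho_*}$ is mass-critical: the $L^2$-preserving rescaling of solutions replaces $a$ by $\lambda^{2-p}a(\lambda x)$, which has the same $L^{\rho_*}$ norm.

For $a\in\mathcal A$, equation (1.1) is globally well-posed in $H^1$ (Section 2). We call $a$ a **scattering coefficient** if every solution belongs to $L^4(\mathbb R\times\mathbb R^2)$. By Lemma 2.2, every solution then scatters in $H^1$. We call $a$ **uniformly scattering** if, in addition, this $L^4$ norm is bounded on bounded sets of $H^1$ data.

**Theorem A (generic coefficients).**

(i) *Let $p>0$. Let $\mathcal X$ be either $\{a\in L^s:a\ge0\}$, where $1<s<\infty$ and $s\le\rho_*$, or $\{a\in L^1:0\le a\le1\}$, with the norm topology. The uniformly scattering coefficients form a dense $G_\delta$ subset of $\mathcal X$.*

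(ii) *Let $p\ge2$, and let $\mathcal X$ be the set of all measurable $a$ with $0\le a\le1$, with the $L^1_{\rm loc}$ topology. The scattering coefficients form a dense $G_\delta$ subset of $\mathcal X$.*

Each of these spaces is completely metrizable. Genericity concerns only the coefficient: the conclusion holds for *all* $H^1$ data.

**Theorem B (explicit non-repulsive coefficients).** *Let $p>0$, and let $a\ge0$ be bounded with compact essential support. Let $\Omega$ be the unbounded component of $\mathbb R^2\setminus\operatorname{supp}a$. Then $a$ is uniformly scattering in each of the following cases.*

(i) *$\Omega$ is dense in $\mathbb R^2$.*

(ii) *$a=a_1+\dots+a_n$, where $a_j\ge0$ is supported in $\{|x-x_j|\le R_j\}$, satisfies $(x-x_j)\cdot\nabla a_j\le pa_j$ in distributions, and*
$$|x_j-x_k|>\sqrt e\,(R_j+R_k)\qquad (j\ne k).$$

Case (i) includes $a_0(x)\mathbf 1_C(x_1)$, where $a_0\ge0$ is *any* bounded compactly supported function and $C\subset\mathbb R$ is closed and nowhere dense. The complement of $C$ may have arbitrarily small measure. Case (ii) includes smooth coefficients with any number of bumps of any heights. The required separation is independent of the data. Both cases follow from one criterion, Proposition 4.1.

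**Theorem C (extension of Baker's theorem).** *Let $p>0$ and $a\in\mathcal A$. If $p=2$, assume also that $a(x)$ has a finite limit as $|x|\to\infty$. Suppose there is a nonconstant convex polynomial $\psi$ of degree at most two such that*
$$
\nabla\psi\cdot\nabla a\le \tfrac p2\,a\,\Delta\psi\quad\text{in distributions.} \tag{1.2}
$$
*Then $a$ is uniformly scattering.*

For $\psi=|x|^2/2$, condition (1.2) reads $x\cdot\nabla a\le pa$, so Theorem C contains the main theorem of [B]. It also covers:

- $\langle x\rangle^{-b}$ for all $b>2-p$ when $p\le2$, where [B] requires $b>2$;
- $|x|^{-b}$ for $\max(0,2-p)<b<2$;
- ring-shaped coefficients such as $|x|^pe^{-|x|^2}$;
- bounded repulsive coefficients with a positive limit at infinity when $p=2$;
- every bounded nonnegative function of $x/|x|$, or of $x_2$ alone, when $p>2$.

We do not prove scattering for every nonnegative coefficient. For example, the indicator function of an annulus is not covered, and the generic coefficients in Theorem A are rough.

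### Method

Induction on energy [Bo, KM] reduces the problem to excluding solutions that are compact modulo translations. We run the induction simultaneously over all weak limits of translates of $a$, and we never differentiate $a$ in this reduction.

The main new step is in Section 4. We place an invariant measure on the closure of a precompact orbit and decompose the solution into time frequencies. By Rellich's theorem, the components whose frequency is positive vanish on $\overline\Omega$. If $\Omega$ is dense, only nonpositive frequencies remain, which is incompatible with $a\ge0$. The study of limiting trajectories through their time spectrum is inspired by Komech and Komech [KK].

## 2. Well-posedness and stability

Fix $\rho\in(1,\rho_*)$ and let $Z=L^\rho+L^{\rho_*}$. This is the dual of the separable space $L^{\rho'}\cap L^{\rho_*'}$. We write $a_n\rightharpoonup a$ for weak-$*$ convergence in $Z$. It is equivalent to boundedness in $Z$ together with convergence in distributions.

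Throughout, $\sigma$ ranges over $\{\rho,\rho_*\}$. Put
$$
r_\sigma=4\sigma',\qquad \frac1{q_\sigma}=\frac12-\frac1{r_\sigma},\qquad Q_\sigma=2p\sigma'.
$$
These exponents are finite and $(q_\sigma,r_\sigma)$ is Schrödinger admissible. Moreover $Q_\sigma\ge4$, with equality only when $\sigma=\rho_*$ and $p\le2$.

For a time interval $I$, write
$$
\|u\|_I=\|u\|_{L^4(I\times\mathbb R^2)},\qquad
\|u\|_{S(I)}=\max\big(\|u\|_{L^\infty_tL^2_x},\|u\|_{L_t^{q_\rho}L_x^{r_\rho}}\big),\qquad
N(I)=\sum_\sigma L_t^{q_\sigma'}L_x^{r_\sigma'}.
$$
The $S(I)$ norm dominates every admissible norm $L^q_tL^r_x$ with $2\le r\le r_\rho$. In particular it dominates $\|u\|_I$.

Given $t_0\in I$, let $\mathcal DF(t)=-i\int_{t_0}^te^{i(t-s)\Delta}F(s)\,ds$. The Strichartz estimates [C, Theorem 2.3.3] give
$$
\|e^{it\Delta}\phi\|_{S(\mathbb R)}\le C_0\|\phi\|_2,\qquad \|\mathcal DF\|_{S(I)}\le C_0\|F\|_{N(I)}. \tag{2.1}
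$$
The same estimates hold, with another constant, for any admissible norm on the left. Hölder's inequality gives
$$
\big\|b|g|^ph\big\|_{N(I)}\le\|b\|_{\sigma}\,\|g\|^p_{L^{Q_\sigma}_{t,x}}\|h\|_{L_t^{q_\sigma}L_x^{r_\sigma}}. \tag{2.2}
$$
We also use the Gagliardo–Nirenberg inequality
$$
\|\phi\|_Q^Q\lesssim\|\phi\|_r^r\,\|\nabla\phi\|_2^{Q-r},\qquad 2\le r\le Q<\infty. \tag{2.3}
$$
Combining (2.2) with the case $r=4$ of (2.3), we find that if $\|g\|_{L^\infty_tH^1_x}\le K$, then
$$
\big\|b|g|^ph\big\|_{N(I)}\le C(K)\|b\|_Z\big(\|g\|_I^{2/\rho'}+\|g\|_I^{2/\rho_*'}\big)\|h\|_{S(I)}. \tag{2.4}
$$

For real $b\in L^\sigma$, the map $\phi\mapsto bf(\phi)$ is the derivative of a $C^1$ functional on $H^1$, and $\operatorname{Im}(bf(\phi)\bar\phi)=0$. On bounded subsets of $H^1$ it is Lipschitz from $L^{r_\sigma}$ to $L^{r_\sigma'}$. For finite sums of such nonlinearities, [C, Theorem 4.3.1] gives local well-posedness in $H^1$ with conservation of mass and energy.

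Thus, for $0\le a\in Z$, the quantity
$$
\mathcal E_a(\phi)=\|\phi\|_2^2+\|\nabla\phi\|_2^2+\frac2{p+2}\int a|\phi|^{p+2}
$$
is conserved and all solutions are global. Let $U(a,\phi)\in C(\mathbb R;H^1)$ denote the solution with initial value $\phi$. Its $L^\infty_tH^1_x$ norm is bounded in terms of $\|a\|_Z$ and $\|\phi\|_{H^1}$. Every solution satisfies
$$
\partial_t|u|^2=-2\operatorname{div}J,\qquad J=\operatorname{Im}(\bar u\nabla u). \tag{2.5}
$$
Coefficients of the equation are always nonnegative below.

**Lemma 2.1 (stability).** *Let $u$ solve (1.1), let $\tilde u\in C(I;H^1)$, and let $t_0\in I$. Assume that $\|a\|_Z$ and the $L^\infty_tH^1_x$ norms of $u$ and $\tilde u$ are at most $K$, and that $\|\tilde u\|_I\le L$. Put*
$$\mathcal R=\tilde u-e^{i(t-t_0)\Delta}u(t_0)-\mathcal D[af(\tilde u)].$$
*If either* (a) *$\|u\|_I\le L$, or* (b) *$\|\mathcal R\|_{S(I)}\le\varepsilon_0(K,L)$, then*
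$$\|u-\tilde u\|_{S(I)}\le C(K,L)\|\mathcal R\|_{S(I)}.$$

*Proof.* It suffices to treat compact $I$ with $t_0=\min I$. All norms are then finite.

In case (a), use $|f(u)-f(\tilde u)|\lesssim(|u|^p+|\tilde u|^p)|u-\tilde u|$ and (2.4) to split $I$ into $O_{K,L}(1)$ consecutive intervals $I_j$ such that
$$\|a(f(u)-f(\tilde u))\|_{N(I_j)}\le \frac{s_j}{2C_0},\qquad s_j:=\|u-\tilde u\|_{S(I_j)}.$$
By (2.1), $s_j\le\|\mathcal R\|_{S(I)}+\frac12\sum_{i\le j}s_i$. Hence $s_j\le2^j\|\mathcal R\|_{S(I)}$.

In case (b), suppose that $\|u\|_{[t_0,t]}\le L+1$. Case (a) improves this to $\|u\|_{[t_0,t]}\le L+\frac12$ if $\varepsilon_0$ is small. By continuity $\|u\|_I\le L+1$, and (a) applies. ∎

Taking $\tilde u=0$ gives two consequences, with $K$ as in the lemma:
$$
\|u\|_I\le L\ \Longrightarrow\ \|u\|_{S(I)}\le C(K,L), \tag{2.6}
$$
$$
\|u(0)\|_2\le\varepsilon(K)\ \Longrightarrow\ \|u\|_{S(\mathbb R)}\le C(K)\|u(0)\|_2. \tag{2.7}
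$$

To obtain convergence in $H^1$ without differentiating $a$, we use differences in time, in the spirit of Kato [Ka].

**Lemma 2.2.** *If $u$ solves (1.1) and $\|u\|_{\mathbb R}<\infty$, then $u$ scatters in $H^1$.*

*Proof.* By (2.4) and (2.6), $af(u)\in N(\mathbb R)$. Hence $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. It remains to prove that
$$
\lim_{\delta\to0}\ \sup_t\int_{|\xi|^2>1/\delta}|\xi|^2|\hat u(t,\xi)|^2\,d\xi=0. \tag{2.8}
$$

Let $0<h\le1$. Lemma 2.1(a), with $\tilde u=u(\cdot+h)$, gives
$$\sup_t\|u(t+h)-u(t)\|_2\lesssim\|u(h)-u(0)\|_2.$$
The $H^1$ bound and (2.2) give $\|af(u)\|_{N([t,t+h])}\lesssim h^{1/2+1/r_\rho}$. Therefore $\|u(t+h)-e^{ih\Delta}u(t)\|_2\lesssim h^{1/2+1/r_\rho}$. Combining these bounds, we have, uniformly in $t$ and $h$,
$$
\|(e^{ih\Delta}-1)u(t)\|_2^2\lesssim\|(e^{ih\Delta}-1)u(0)\|_2^2+h^{1+2/r_\rho}.
$$

Integrate against $h^{-2}dh$ over $(0,\delta)$. With $m(s)=\int_0^s|e^{-iy}-1|^2y^{-2}dy$, Plancherel's theorem gives
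$$
\int|\xi|^2m(\delta|\xi|^2)|\hat u(t)|^2\,d\xi\lesssim\int|\xi|^2m(\delta|\xi|^2)|\hat u(0)|^2\,d\xi+\delta^{2/r_\rho}.
$$
The function $m$ is bounded and increasing, with $m(0+)=0$ and $m(1)>0$. Dominated convergence proves (2.8). ∎

## 3. Reduction to compact solutions

The next lemma replaces the nonlinear profile decomposition. It allows the coefficients to converge only weakly; compare the homogenization result [Nt].

**Lemma 3.1 (splitting).** *Let $a_n\rightharpoonup a$, and let $\phi_n\rightharpoonup\phi$ weakly in $H^1$. Then*
$$
\mathcal E_{a_n}(\phi_n)=\mathcal E_a(\phi)+\mathcal E_{a_n}(\phi_n-\phi)+o(1). \tag{3.1}
$$
*Put $u_n=U(a_n,\phi_n)$, $v=U(a,\phi)$ and $w_n=U(a_n,\phi_n-\phi)$. If $0\in I$, $\|v\|_I<\infty$ and $\sup_n\|w_n\|_I<\infty$, then*
$$\|u_n-v-w_n\|_{S(I)}\to0.$$

*Proof.* Let $g_n=\phi_n-\phi$. For $2\le s<\infty$, this sequence is bounded in $L^s$ and tends to zero in $L^s_{\rm loc}$. Hence
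$$
\big||\phi_n|^{p+2}-|\phi|^{p+2}-|g_n|^{p+2}\big|\lesssim|\phi|^{p+1}|g_n|+|\phi||g_n|^{p+1}\to0\quad\text{in }L^{\rho'}\cap L^{\rho_*'}.
$$
Also $\int(a_n-a)|\phi|^{p+2}\to0$. The quadratic terms decouple by weak convergence, so (3.1) follows.

For the second claim, apply Lemma 2.1(b) with $t_0=0$ and $\tilde u=v+w_n$. The residual is
$$
\mathcal R_n=\mathcal D\big[a_n\big(f(v)+f(w_n)-f(v+w_n)\big)\big]+\mathcal D\big[(a-a_n)f(v)\big].
$$
We show that both terms tend to zero in $S(I)$. By (2.3) and (2.6), $v$ and $w_n$ are bounded in $L^{Q_\sigma}_{t,x}$ and in $L^{q_\sigma}_tL^{r_\sigma}_x$ on $I$.

*First term.* Let $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal $1$ on the unit disc. By (2.5),
$$\int\chi(x/R)|w_n(t)|^2\le\int\chi(x/R)|g_n|^2+C|t|/R.$$
Letting $n\to\infty$ and then $R\to\infty$ shows that $w_n\to0$ in $L^2_{\rm loc}(\mathbb R\times\mathbb R^2)$. By the $H^1$ bound, the convergence holds in $L^s_{\rm loc}$ for every $s<\infty$.

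Now use
$$|f(v+w_n)-f(v)-f(w_n)|\lesssim|v|^p|w_n|+|w_n|^p|v|$$
and apply (2.2) separately on a bounded space-time set and on its complement. On the bounded set, the norms of $w_n$ tend to zero. On the complement, the norms of $v$ are arbitrarily small if the set is large. So the first term tends to zero.

*Second term.* Let $Y_\sigma=L_t^{q_\sigma'}L_x^{4\sigma'/3}$. Hölder's inequality gives $\mathbf 1_If(v)\in Y_\rho\cap Y_{\rho_*}$ and
$$\|bG\|_N\le\|b\|_Z\max_\sigma\|G\|_{Y_\sigma}.$$
By density and linearity, we may replace $f(v)$ by a product $\gamma(t)g(x)$ of smooth compactly supported functions.

The functions $h_n=(a-a_n)g$ are bounded in $L^1\cap L^\rho$, and $\hat h_n\to0$ pointwise and boundedly. Integration by parts gives
$$\sup_t\Big|\int_0^te^{is|\xi|^2}\gamma(s)\,ds\Big|\lesssim\langle\xi\rangle^{-2}.$$
Consequently
$$\|\mathcal D[\gamma h_n]\|_{L^\infty_tL^2_x}\lesssim\|\langle\xi\rangle^{-2}\hat h_n\|_2\to0.$$
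Since $\gamma h_n$ is bounded in $N(\mathbb R)$, the sequence $\mathcal D[\gamma h_n]$ is bounded in an admissible space $L^q_tL^r_x$ with $r>r_\rho$. Interpolation gives convergence to zero in $S(\mathbb R)$. ∎

For the rest of this section, fix $0\le a\in Z$. **If $p=2$, assume that $a(x)\to c<\infty$ as $|x|\to\infty$.** If $p\ne2$, set $c=0$.

Let $\mathcal H$ be the weak-$*$ closure of the set of translates of $a$. It is bounded, translation invariant, and weak-$*$ compact and metrizable. Its elements are nonnegative.

**Lemma 3.2.** *For each $K$ there are $\eta,L_0>0$ with the following property. If $u$ is a solution with coefficient $b\in\mathcal H$, $\|u\|_{L^\infty_tH^1_x}\le K$ and $\sup_{t\in I}\|u(t)\|_4\le\eta$, then $\|u\|_I\le L_0$.*

*Proof.* Fix $t_0\in I$. Let $z$ be the solution with constant coefficient $c$ and $z(t_0)=u(t_0)$. Choose $L_0$, depending only on $K$ and $c$, so that $\|z\|_{\mathbb R}\le L_0-1$. For $c=0$ this is possible by (2.1). For $c>0$ we have $p=2$, and we use Dodson's theorem [D]: solutions of the defocusing cubic NLS on $\mathbb R^2$ have $L^4_{t,x}$ norm bounded in terms of their mass.

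For every $\varepsilon>0$ we can write $b-c=b_1+b_2$, where, uniformly in $b\in\mathcal H$,
$$
\|b_1\|_\rho\le C_\varepsilon,\qquad \|b_2\|_{\rho_*}\le\begin{cases}\varepsilon,&p\le2,\\ C,&p>2.\end{cases}
$$
For $b=a$, this follows by moving the part supported in a large disc into $b_1$. The bounds persist under translations and weak limits.

Let $I'\subset I$ be a compact interval containing $t_0$ with $\|u\|_{I'}\le L_0+1$. Then $\|u\|_{S(I')}\lesssim1$ by (2.6). If $Q_\sigma>4$, choose an admissible pair $(q,r)$ with $4<r<\min(Q_\sigma,r_\rho)$. Then $q<r$, and two applications of (2.3) give
$$
\|u\|_{L^{Q_\sigma}(I'\times\mathbb R^2)}^{Q_\sigma}\lesssim\|u\|_{S(I')}^q\sup_{t\in I'}\|u(t)\|_r^{r-q}\lesssim\eta^{4(r-q)/r}.
$$
If $Q_\sigma=4$, then $\sigma=\rho_*$ and $p\le2$, so the corresponding piece $b_2$ is small. In all cases (2.2) gives
$$\|(b-c)f(u)\|_{N(I')}\lesssim\varepsilon+C_\varepsilon\eta^\alpha$$
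for some $\alpha>0$.

Apply Lemma 2.1(a) with exact solution $z$ and $\tilde u=u$. Choosing first $\varepsilon$ and then $\eta$ small yields $\|u\|_{I'}\le L_0$. A continuity argument completes the proof. ∎

**Proposition 3.3.** *Suppose that $a$ is not uniformly scattering. Then there is a nonempty family $\mathcal C$ of pairs $(b,u)$, where $b\in\mathcal H$ and $u$ is a solution with coefficient $b$ and $\|u\|_{\mathbb R}=\infty$, with the following property.*

*For each $(b,u)\in\mathcal C$ there is a function $x:\mathbb R\to\mathbb R^2$ such that every sequence of times $t_n$ has a subsequence along which*
$$
b(\cdot+x(t_n))\rightharpoonup\tilde b,\qquad u(t_n,\cdot+x(t_n))\to\tilde u(0)\ \text{ in }H^1
$$
*for some $(\tilde b,\tilde u)\in\mathcal C$. In particular, the closure of $\{u(t,\cdot+x(t)):t\in\mathbb R\}$ in $H^1$ is compact and does not contain $0$.*

*Proof.* Define
$$
\Lambda(E)=\sup\{\|U(b,\phi)\|_{\mathbb R}:b\in\mathcal H,\ \mathcal E_b(\phi)\le E\},\qquad E_c=\sup\{E:\Lambda(E)<\infty\}.
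$$
Then $E_c>0$ by (2.7), and $E_c<\infty$ by assumption. Let $\mathcal C$ consist of the pairs $(b,u)$ with $b\in\mathcal H$, $\mathcal E_b(u(0))\le E_c$ and $\|u\|_{\mathbb R_+}=\|u\|_{\mathbb R_-}=\infty$.

Call a sequence of pairs $(b_n,u_n)$, with $b_n\in\mathcal H$, *critical* if
$$\limsup_n\mathcal E_{b_n}(u_n(0))\le E_c,\qquad \|u_n\|_{\mathbb R_+}\to\infty,\qquad \|u_n\|_{\mathbb R_-}\to\infty,$$
where infinite values are allowed. Critical sequences exist by the definition of $E_c$ and time translation.

For $\phi\in H^1$, choose $k(\phi)\in\mathbb Z^2$ maximizing $\|\phi\|_{L^4(k+[0,1]^2)}$. Summing the Sobolev inequality over unit squares gives
$$
\|\phi\|_4^4\lesssim\|\phi\|^2_{L^4(k(\phi)+[0,1]^2)}\|\phi\|_{H^1}^2. \tag{3.2}
$$

*Step 1. Suppose that $(b_n,u_n)$ is critical and $\inf_n\|u_n(0)\|_4>0$. After translating by $k(u_n(0))$ and passing to a subsequence, $b_n\rightharpoonup b$ and $u_n(0)\to v(0)$ in $H^1$ for some $(b,v)\in\mathcal C$.*

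After translation, pass to a subsequence with $b_n\rightharpoonup b$ and $\phi_n:=u_n(0)\rightharpoonup\phi$. By (3.2) and local compactness, $\phi\ne0$. Define $v$ and $w_n$ as in Lemma 3.1.

Suppose that $\|\phi_n-\phi\|_{H^1}^2\ge\delta>0$ along a subsequence. By (3.1),
$$\mathcal E_b(\phi)\le E_c-\delta,\qquad\limsup_n\mathcal E_{b_n}(\phi_n-\phi)\le E_c-\|\phi\|_{H^1}^2.$$
Hence $\|v\|_{\mathbb R}$ is finite and $\|w_n\|_{\mathbb R}$ is bounded for large $n$. Lemma 3.1 then bounds $\|u_n\|_{\mathbb R}$, a contradiction.

Thus $\phi_n\to\phi$ in $H^1$, and $\|w_n\|_{S(\mathbb R)}\to0$ by (2.7). If $v$ had finite $L^4$ norm on a half-line, Lemma 3.1 would bound the norm of $u_n$ there. So $(b,v)\in\mathcal C$.

Lemma 3.1 on bounded intervals, together with (2.3), also shows that
$$
u_n\to v\quad\text{in }C([-T,T];L^4)\text{ for every }T. \tag{3.3}
$$

*Step 2. Every critical sequence has a subsequence with $\inf_n\|u_n(0)\|_4>0$.*

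Take $\eta$ and $L_0$ from Lemma 3.2 with $K^2=E_c+1$. For large $n$, that lemma shows that there is a smallest $s_n\ge0$ with $\|u_n(-s_n)\|_4\ge\eta$, and that $\|u_n\|_{[-s_n,0]}\le L_0$. Therefore the solutions $v_n=u_n(\cdot-s_n)$ form a critical sequence to which Step 1 applies. Let $v$ be the resulting limit, and pass to a subsequence with $s_n\to s\in[0,\infty]$.

If $s=\infty$, then (3.3) for $v_n$ gives $\|v(t)\|_4\le\eta$ for all $t>0$. Lemma 3.2 then gives $\|v\|_{\mathbb R_+}<\infty$, which is false. So $s<\infty$, and
$$\|u_n(0)\|_4=\|v_n(s_n)\|_4\to\|v(s)\|_4>0.$$

Steps 1 and 2 show that $\mathcal C$ is nonempty. For $(b,u)\in\mathcal C$, put $x(t)=k(u(t))$ and apply both steps to the critical sequence $(b,u(\cdot+t_n))$. ∎

## 4. Rigidity without repulsivity: proof of Theorem B

**Proposition 4.1.** *Let $a\ge0$ be bounded and compactly supported, and let $\Omega$ be the unbounded component of $\mathbb R^2\setminus\operatorname{supp}a$. Suppose there is a compactly supported Lipschitz vector field $X:\mathbb R^2\to\mathbb R^2$ such that:*

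1. *$\operatorname{div}X\le2$ almost everywhere, with equality almost everywhere outside $\overline\Omega$;*
2. *the matrix $G=(1-\frac12\operatorname{div}X)\,\mathrm{Id}+\frac12(DX+DX^{T})$ is positive definite almost everywhere;*
3. *$\operatorname{div}(aX)\le(p+2)a$ in distributions.*

*Then $a$ is uniformly scattering.*

We use Rellich's theorem [R]: if $\tau>0$ and $w\in L^2(\{|x|>R\})$ solves $\Delta w+\tau w=0$ in $\{|x|>R\}$, then $w=0$ there.

*Proof.* Suppose that $a$ is not uniformly scattering.

*Step 1: an invariant measure.* Take $(b,u)\in\mathcal C$ from Proposition 3.3. Here $\mathcal H$ consists of $0$ and the translates of $a$. By (2.1), no pair in $\mathcal C$ has coefficient $0$. So $b$ is a translate of $a$. Moreover $x(t)$ is bounded, since $|x(t_n)|\to\infty$ would give $\tilde b=0$.

After a translation, $u$ is therefore a nonzero solution of (1.1) whose orbit has compact closure $\mathcal K\subset H^1$. Conservation of mass gives $0\notin\mathcal K$. By well-posedness, (1.1) defines a continuous flow $\Psi_t$ on $\mathcal K$. The Krylov–Bogolyubov theorem provides an invariant Borel probability measure $\mu$ on $\mathcal K$.

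*Step 2: decomposition into time frequencies.* The operators $h\mapsto h\circ\Psi_t$ form a strongly continuous unitary group on the separable space $L^2(\mathcal K,\mu)$. By Stone's theorem and the spectral theorem, there are a $\sigma$-finite measure space $(M,\nu)$, a measurable function $\tau:M\to\mathbb R$, and a unitary map $W:L^2(\mu)\to L^2(\nu)$ such that
$$W(h\circ\Psi_t)=e^{-it\tau}\,Wh.$$

Let $\mathsf H=H^1(\mathbb R^2)\oplus L^2(\operatorname{supp}a)$, where functions in the second summand are extended by zero. The map $\phi\mapsto(\phi,af(\phi))$ is continuous from $\mathcal K$ to $\mathsf H$, so it belongs to $L^2(\mu;\mathsf H)$. Let $m\mapsto(w_m,F_m)$ be its image under the unitary map
$$W\otimes\mathrm{Id}:L^2(\mu;\mathsf H)\to L^2(\nu;\mathsf H).$$
This unitary map commutes with the action of bounded linear operators and functionals on $\mathsf H$. In particular, for every bounded Hermitian quadratic form $B$ on $\mathsf H$,
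$$
\int_{\mathcal K}B(\phi,af(\phi))\,d\mu(\phi)=\int_MB(w_m,F_m)\,d\nu(m). \tag{4.1}
$$

For $g\in C_c^\infty(\mathbb R^2)$, equation (1.1) gives
$$
i\frac d{dt}\Big|_{t=0}\int(\Psi_t\phi)\,g\,dx=\int\big(-\phi\,\Delta g+af(\phi)\,g\big)\,dx.
$$
The difference quotients converge uniformly on $\mathcal K$, and hence in $L^2(\mu)$. Applying $W$ gives
$$\tau(m)\int w_mg\,dx=\int(-w_m\Delta g+F_mg)\,dx$$
for almost every $m$. Let $g$ range over a countable set dense in $H^2$. We conclude that, for almost every $m$,
$$
\Delta w_m+\tau(m)w_m=F_m\quad\text{on }\mathbb R^2. \tag{4.2}
$$
In particular $w_m\in H^2(\mathbb R^2)$, so $w_m$ is continuous.

Suppose that $\tau(m)>0$. Since $F_m=0$ on $\Omega$, Rellich's theorem shows that $w_m$ vanishes near infinity. It is real analytic in the connected open set $\Omega$, so it vanishes on $\Omega$. By continuity,
$$
\tau(m)>0\ \Longrightarrow\ w_m=0\ \text{ on }\overline\Omega. \tag{4.3}
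$$

*Step 3: a multiplier identity.* Define
$$
B(w,F)=\int G\nabla w\cdot\nabla\bar w\,dx+\operatorname{Re}\int F\,(\bar w+X\cdot\nabla\bar w)\,dx.
$$
This is a bounded Hermitian quadratic form on $\mathsf H$. For $w\in H^2$, integration by parts gives
$$
\operatorname{Re}\int\Delta w\,(\bar w+X\cdot\nabla\bar w)=-\int G\nabla w\cdot\nabla\bar w,
$$
$$
\operatorname{Re}\int w\,(\bar w+X\cdot\nabla\bar w)=\int\big(1-\tfrac12\operatorname{div}X\big)|w|^2.
$$
Hence (4.2) implies
$$
B(w_m,F_m)=\tau(m)\int\big(1-\tfrac12\operatorname{div}X\big)|w_m|^2\,dx.
$$
If $\tau(m)\le0$, the right side is nonpositive by hypothesis 1. If $\tau(m)>0$, it is zero by hypothesis 1 and (4.3). Thus the right side of (4.1) is nonpositive.

On the other hand, for $\phi\in\mathcal K$,
$$
B(\phi,af(\phi))=\int G\nabla\phi\cdot\nabla\bar\phi+\int a\Big(|\phi|^{p+2}+\frac{X\cdot\nabla|\phi|^{p+2}}{p+2}\Big).
$$
The first integral is strictly positive by hypothesis 2, since $\phi\ne0$. The second is nonnegative by hypothesis 3, tested against $0\le|\phi|^{p+2}\in W^{1,1}$. This test function is allowed by density, because $a$ and $aX$ are bounded. So the left side of (4.1) is strictly positive, a contradiction. ∎

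**Proof of Theorem B.** In case (i), take $X=0$.

In case (ii), choose $\lambda>1$ and $0<\kappa<2$ such that the closed discs with centres $x_j$ and radii $\lambda e^{1/\kappa}R_j$ are disjoint. This is possible by the separation hypothesis. Set
$$
h(s)=\min\big(1,(1-\kappa\log s)_+\big),\qquad X(x)=\sum_jh\Big(\frac{|x-x_j|}{\lambda R_j}\Big)(x-x_j).
$$
The summands have disjoint supports. On the $j$-th support, put $s=|x-x_j|/(\lambda R_j)$. Then
$$\operatorname{div}X=2h(s)+sh'(s)\le2,$$
and the eigenvalues of $G$ are $1\pm\frac12sh'(s)\ge1-\frac\kappa2>0$. Outside these supports, $X=0$ and $G=\mathrm{Id}$.

The complement of the discs $\{|x-x_j|\le R_j\}$ is connected, so it lies in $\Omega$. Near the $j$-th of these discs we have $X=x-x_j$ and $\operatorname{div}X=2$. This verifies hypotheses 1 and 2. Finally,
$$\operatorname{div}(aX)=\sum_j\big(2a_j+(x-x_j)\cdot\nabla a_j\big)\le(p+2)a.$$
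So Proposition 4.1 applies. ∎

## 5. Generic coefficients: proof of Theorem A

**Density.** Let $O_n\subset\mathbb R$ be an open set containing the rationals, with $|O_n|<2^{-n}$. Given $a\in\mathcal X$, put
$$a_n(x)=\min(a(x),n)\,\mathbf 1_{\{|x|\le n\}}\,\mathbf 1_{\{x_1\notin O_n\}}.$$
Then $0\le a_n\le a$ and $a_n\to a$ almost everywhere. So $a_n\to a$ in each of the spaces $\mathcal X$.

Every vertical line over a point of $O_n$ avoids $\operatorname{supp}a_n$, and therefore lies in the unbounded component of its complement. The union of these lines is dense. By Theorem B(i), each $a_n$ is uniformly scattering.

**The $G_\delta$ property in (i).** Choose $\rho$ so that $\mathcal X$ embeds continuously in $Z$. One can take $\rho=s$ when $1<s<\rho_*$, and any $\rho\in(1,\rho_*)$ in the other cases. For $K\in\mathbb N$, let
$$\mathcal O_K=\Big\{a\in\mathcal X:\sup_{\|\phi\|_{H^1}\le K}\|U(a,\phi)\|_{\mathbb R}<\infty\Big\}.$$

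Let $a\in\mathcal O_K$ and $\|\phi\|_{H^1}\le K$. Regard $\tilde u=U(a,\phi)$ as an approximate solution for a nearby coefficient $b$. Its residual is $\mathcal D[(a-b)f(\tilde u)]$. By (2.4) and (2.6), this has $S(\mathbb R)$ norm $O(\|a-b\|_Z)$, uniformly in $\phi$. Lemma 2.1(b) shows that $\mathcal O_K$ is open. The set of uniformly scattering coefficients is $\bigcap_K\mathcal O_K$.

**The $G_\delta$ property in (ii).** Now $\rho_*=\infty$. So $\mathcal X$ is bounded in $Z$, and convergence in $\mathcal X$ implies weak-$*$ convergence in $Z$. By (2.7), for each $K\in\mathbb N$ there is $\eta_K>0$ such that
$$
a\in\mathcal X,\quad\|\phi\|_{H^1}\le2K,\quad\|\phi\|_2\le3\eta_K\quad\Longrightarrow\quad\|U(a,\phi)\|_{\mathbb R}\le1. \tag{5.1}
$$
For $K,R\in\mathbb N$, define
$$
D_{K,R}=\{\phi:\|\phi\|_{H^1}\le K,\ \|\phi\|_{L^2(|x|>R)}\le\eta_K\}.
$$
These sets are weakly compact and their union is $H^1$. Let $\mathcal O_{K,R}$ be the set of $a\in\mathcal X$ such that $\|U(a,\phi)\|_{\mathbb R}<\infty$ for all $\phi\in D_{K,R}$. The set of scattering coefficients is $\bigcap_{K,R}\mathcal O_{K,R}$, so it suffices to show that each $\mathcal O_{K,R}$ is open.

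If it is not, there are $a_n\to a\in\mathcal O_{K,R}$ and $\phi_n\in D_{K,R}$ with $\|U(a_n,\phi_n)\|_{\mathbb R}=\infty$. Pass to a subsequence with $\phi_n\rightharpoonup\phi\in D_{K,R}$. Local compactness gives $\limsup\|\phi_n-\phi\|_2\le2\eta_K$. By (5.1), $\|U(a_n,\phi_n-\phi)\|_{\mathbb R}\le1$ for large $n$.

Since $\|U(a,\phi)\|_{\mathbb R}<\infty$, Lemma 3.1 shows that $\|U(a_n,\phi_n)\|_{\mathbb R}<\infty$ for large $n$. This is a contradiction. ∎

## 6. Proof of Theorem C

In this section, $X(x)=Ax+\beta$ denotes a nonzero affine vector field with $A$ symmetric and positive semidefinite. Call $b$ *$X$-repulsive* if $X\cdot\nabla b\le\frac p2(\operatorname{tr}A)\,b$, that is,
$$
\int b\Big(\operatorname{div}(gX)+\frac p2\,g\operatorname{div}X\Big)dx\ge0\qquad\text{for all }0\le g\in C_c^\infty. \tag{6.1}
$$
Hypothesis (1.2) says that $a$ is $\nabla\psi$-repulsive.

**Lemma 6.1 (virial inequality).** *Let $0\le b\in Z$ be $X$-repulsive, and let $u$ be a solution with coefficient $b$. Let $0\le\zeta\in C^1([0,T];C_b^3(\mathbb R^2))$, and assume that $X$ is bounded on the support of $\zeta$. Put $V=\zeta X$. Then, summing over repeated indices,*
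$$
\Big[\int V\cdot J\,dx\Big]_0^T\ge\int_0^T\!\!\int\Big(\partial_tV\cdot J+2\,\partial_jV_k\operatorname{Re}(\partial_j\bar u\,\partial_ku)-\tfrac12(\Delta\operatorname{div}V)|u|^2+\tfrac p{p+2}(X\cdot\nabla\zeta)\,b|u|^{p+2}\Big)dx\,dt. \tag{6.2}
$$

*Proof.* First suppose that $b$ is bounded, so that $F=bf(u)\in C_tL^2_x$. The momentum identity for $i\partial_tu+\Delta u=F$ is (6.2) with equality and with the last term replaced by
$$\operatorname{Re}\big[F(2V\cdot\nabla\bar u+\bar u\operatorname{div}V)\big].$$
It holds for $u\in C_tH^1_x$ and $F\in C_tL^2_x$, by mollifying this linear equation in $x$.

With $g=\zeta|u|^{p+2}$, the spatial integral of this term equals
$$
\frac2{p+2}\int b\Big(\operatorname{div}(gX)+\frac p2\,g\operatorname{div}X\Big)+\frac p{p+2}\int(X\cdot\nabla\zeta)\,b|u|^{p+2}.
$$
Here $0\le g\in W^{1,1}$, and $X$ is bounded on $\operatorname{supp}g$. So (6.1) applies to $g$ by cutoff and mollification. This proves (6.2) for bounded $b$.

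For general $b$, let $\Phi_s$ be the flow of $X$ and put $\kappa=\frac p2\operatorname{tr}A\ge0$. In distributions,
$$\partial_s\big(e^{-\kappa s}\,b\circ\Phi_s\big)=e^{-\kappa s}(X\cdot\nabla b-\kappa b)\circ\Phi_s.$$
Thus $b$ is $X$-repulsive if and only if $b\circ\Phi_s\le e^{\kappa s}b$ almost everywhere for every $s\ge0$. This property passes to $b_n=\min(b,n)$. Hence (6.2) holds for $b_n$ and $u_n=U(b_n,u(0))$.

By Lemma 3.1 and the $H^1$ bound, $u_n\to u$ in $C([0,T];L^s)$ for $2\le s<\infty$. So $b_n|u_n(t)|^{p+2}\to b|u(t)|^{p+2}$ in $L^1$ for each $t$. Conservation of $\mathcal E$ then gives convergence of the $H^1$ norms, and hence $u_n(t)\to u(t)$ in $H^1$. Dominated convergence gives (6.2) for $u$. ∎

**Proof of Theorem C.** Suppose that $a$ is not uniformly scattering, and take $\mathcal C$ from Proposition 3.3.

We first observe that repulsivity passes to limits of translates. Suppose that $b$ is $X$-repulsive and $b(\cdot+x_n)\rightharpoonup\tilde b$. Along a subsequence, the fields
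$$\frac{Ax+X(x_n)}{|A|+|X(x_n)|}$$
converge to a nonzero affine field $\tilde X$ of the same type. Passing to the limit in (6.1) shows that $\tilde b$ is $\tilde X$-repulsive. If $|X(x_n)|\to\infty$, then $\tilde X$ is a constant unit vector.

In particular, every element of $\mathcal H$ is repulsive for some field. Take $(b,u)\in\mathcal C$ with $b$ being $X$-repulsive. If $X(x(t))$ is unbounded, replace $(b,u)$ by a limit pair from Proposition 3.3, taken along times with $|X(x(t_n))|\to\infty$. We are then in one of two cases:

- **Case I:** $A\ne0$ and $\sup_t|X(x(t))|<\infty$.
- **Case II:** $X$ is a constant unit vector.

Let $\mathcal K$ be the closure of $\{u(t,\cdot+x(t))\}$ in $H^1$. It is compact and $0\notin\mathcal K$. In each case we choose $\zeta$ so that the left side of (6.2) is bounded in $T$, while the right side grows linearly.

*Case I.* A nonzero $H^1$ function cannot be constant in one direction. By compactness, there is therefore $c_0>0$ such that $\int A\nabla\phi\cdot\nabla\bar\phi\ge c_0$ for all $\phi\in\mathcal K$.

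Take $\zeta=\chi(X/R)$, with $\chi$ as in Lemma 3.1. Then $V=X$ on $\{|X|<R\}$, and
$$|V|\lesssim R,\qquad|DV|+|X||\nabla\zeta|\lesssim1,\qquad|\Delta\operatorname{div}V|\lesssim R^{-2}.$$
The spatial integral on the right of (6.2) is therefore at least
$$
2c_0-CR^{-2}-C\int_{\{|X|\ge R\}}\big(|\nabla u|^2+b|u|^{p+2}\big)\,dx.
$$
On $\{|X|\ge R\}$ we have $|x-x(t)|\ge(R-C)/|A|$. By compactness of $\mathcal K$, Hölder's inequality and Sobolev embedding, the last integral tends to zero as $R\to\infty$, uniformly in $t$.

For a fixed large $R$, (6.2) now gives $c_0T\le CR$ for all $T>0$. This is impossible.

*Case II.* Rotate coordinates so that $X=(1,0)$. We use a one-directional interaction weight, as in [PV, CGT]:
$$
\theta(s)=R\big(1+\tanh(s/R)\big),\qquad\zeta(t,x)=\int\theta(x_1-y_1)|u(t,y)|^2\,dy.
$$
Then $0\le\zeta\lesssim R$, $\partial_1\zeta\ge0$ and $|\partial_1^3\zeta|\lesssim R^{-2}$. By (2.5),
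$$\partial_t\zeta=-2\int\theta'(x_1-y_1)J_1(t,y)\,dy,$$
so Lemma 6.1 applies. The last term in (6.2) is nonnegative. Hence the spatial integral on the right of (6.2) is at least $2P_R(u(t))-CR^{-2}$, where
$$
P_R(\phi)=\iint\theta'(x_1-y_1)\Big(|\partial_1\phi(x)|^2|\phi(y)|^2-\operatorname{Im}(\bar\phi\,\partial_1\phi)(x)\operatorname{Im}(\bar\phi\,\partial_1\phi)(y)\Big)dx\,dy.
$$

The functionals $P_R$ are translation invariant. Since $0\le\theta'\le1$, they are equicontinuous on bounded subsets of $H^1$. As $R\to\infty$, they therefore converge uniformly on $\mathcal K$ to
$$
P(\phi)=\|\partial_1\phi\|_2^2\|\phi\|_2^2-\Big(\operatorname{Im}\int\bar\phi\,\partial_1\phi\Big)^2.
$$
By the Cauchy–Schwarz inequality, $P(\phi)>0$ for $\phi\ne0$, because $\partial_1$ has no eigenfunctions in $L^2(\mathbb R^2)$. So $P\ge c_0>0$ on $\mathcal K$.

For a fixed large $R$, (6.2) again gives $c_0T\le CR$ for all $T>0$. This contradiction completes the proof. ∎

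## References

[AGT] L. Aloui, M. Grira, S. Tayachi, *Scattering results for the inhomogeneous nonlinear Schrödinger equation*, J. Math. Anal. Appl. 548 (2025), 129368.

[B] L. Baker, *Scattering for the 2d NLS with inhomogeneous nonlinearities*, arXiv:2512.11205.

[BM] L. Baker, J. Murphy, *Scattering for the 1d NLS with inhomogeneous nonlinearities*, arXiv:2509.13438.

[Bo] J. Bourgain, *Global wellposedness of defocusing critical nonlinear Schrödinger equation in the radial case*, J. Amer. Math. Soc. 12 (1999), 145–171.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

[CGT] J. Colliander, M. Grillakis, N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009), 920–968.

[D] B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=2$*, Duke Math. J. 165 (2016), 3435–3516.

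[FV] L. Forcella, N. Visciglia, *Double scattering channels for 1D NLS in the energy space and its generalization to higher dimensions*, arXiv:1610.05496.

[HKV] B. Harrop-Griffiths, R. Killip, M. Vişan, *Scattering for the nonlinear Schrödinger equation with concentrated nonlinearity*, arXiv:2507.14571.

[Ka] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987), 113–129.

[KK] A. I. Komech, A. A. Komech, *Global attractor for a nonlinear oscillator coupled to the Klein–Gordon field*, Arch. Ration. Mech. Anal. 185 (2007), 105–142.

[KM] C. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006), 645–675.

[L] D. Lafontaine, *Scattering for NLS with a sum of two repulsive potentials*, arXiv:1812.04968.

[LS] D. Lafontaine, B. Shakarov, *Scattering for defocusing NLS with inhomogeneous nonlinear damping and nonlinear trapping potential*, arXiv:2603.11765.

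[Na] K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999), 201–225.

[Nt] M. Ntekoume, *Homogenization for the cubic nonlinear Schrödinger equation on $\mathbb R^2$*, Comm. Partial Differential Equations 45 (2020).

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 261–290.

[R] F. Rellich, *Über das asymptotische Verhalten der Lösungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten*, Jber. Deutsch. Math.-Verein. 53 (1943), 57–65.

[S] A. Soffer, *A new paradigm for scattering theory of linear and nonlinear waves: review and open problem*, arXiv:2408.14269.

[W] M. Watanabe, *Time-dependent method for non-linear Schrödinger equations in inverse scattering problems*, J. Math. Anal. Appl. 459 (2018), 932–944.
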